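\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\con}{\operatorname{Con}}
\newcommand{\pr}{\operatorname{Pr}}
\newcommand{\rfn}{\operatorname{RFN}}
\newcommand{\drfn}{\operatorname{RFN}^\diamond}
\newcommand{\ti}{\operatorname{TI}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\pa}{\mathbf{PA}}
\newcommand{\ea}{\mathbf{EA}}
\newcommand{\isigma}{\mathbf{I\Sigma}}
\newcommand{\thu}{\mathbf U}
\newcommand{\ths}{\mathbf S}
\newcommand{\feps}{F_{\varepsilon_0}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\rs}{{\restriction}}

\title{Sharp bounds for slow reflection}
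\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Slow reflection grants uniform reflection over $\isigma_{x+1}$ as soon as $\feps(x)$ is defined. Freund has shown that $\pa+\con(\pa)$ proves the consistency of this principle with $\pa$. We determine exactly which functions can replace $\feps$ in his theorem. We axiomatize the $\Pi_1$- and $\Pi_2$-consequences of slow reflection, and deduce that it is interpretable in $\pa+\forall_x(\feps(x)\dn\to\con(\isigma_{x+t}))$ if and only if $t\geq3$. We also show that $\pa$ has polynomial proofs of its finite consistency, which confirms a conjecture of Freund and Pakhomov in a stronger form. Finally, every non-zero ordinal up to $\varepsilon_0$ is the length of some hierarchy of slow consistency statements between $\pa$ and $\pa+\con(\pa)$.
\end{abstract}

\maketitle

Given a computable function $f$, one can slow down the axiomatization of Peano Arithmetic ($\pa$) by withholding $\Sigma_{x+1}$-induction until $f(x)$ has been computed. This leads to the provability predicate
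\begin{equation*}
 \pr^f(\varphi):\equiv\exists_x(f(x)\dn\land\pr_{\isigma_{x+1}}(\varphi)),
\end{equation*}
to the consistency statements $\con^f(\pa+\varphi):\equiv\neg\pr^f(\neg\varphi)$, and to the schema $\rfn^f$ of all sentences $\forall_{\vec x}(\pr^f(\varphi(\dot{\vec x}))\to\varphi(\vec x))$. We call $f:\mathbb N\to\mathbb N$ a \emph{clock} if it is given by a primitive recursive graph, such that $\isigma_1$ proves the uniqueness of values and the implication $f(x+1)\dn\to f(x)\dn$. Nothing is gained by allowing an arbitrary true $\Sigma_1$-condition $\sigma(x)$ in place of $f(x)\dn$: one can let $f(x)$ be the least number that bounds some $x'\geq x$ together with a witness to $\sigma(x')$.

The main example comes from the fast-growing hierarchy, with $F_0(x)=x+1$, $F_{\alpha+1}(x)=F_\alpha^{x+1}(x)$ and $F_\lambda(x)=F_{\{\lambda\}(x)}(x)$. Put $\omega_0(\alpha)=\alpha$, $\omega_{n+1}(\alpha)=\omega^{\omega_n(\alpha)}$ and $\omega_n=\omega_n(1)$. For the clock $\feps(x)=F_{\omega_{x+1}}(x)$ we replace the superscript $f$ by $\diamond$. Up to a shift of the index, $\con^\diamond(\pa)$ is the slow consistency statement of S.-D.~Friedman, Rathjen and Weiermann \cite{FRW}. The schema $\drfn$ was introduced by Freund \cite{F-slow}, whose main theorem is the case $f=\feps$ of
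\begin{equation}\label{eq:equicon}
 \pa\vdash\con(\pa)\to\con(\pa+\rfn^f).
\end{equation}
He also considers the $\dagger$-variant, in which $\feps(x)\dn$ releases $\isigma_{x+2}$. There slow reflection \emph{collapses}, i.e.\ it implies the usual uniform reflection schema over $\pa$. We sharpen these results in four respects.

First, we locate the threshold between the two kinds of behaviour. For $n\leq k$ put
\begin{equation*}
 \theta(n,k):=\omega_n(\omega_{k-n}+1),\qquad \dom_n(f):\equiv\forall_{x\geq n}\forall_y(F_{\theta(n,x)}(x)=y\to f(x)\leq y).
\end{equation*}
Theorem \ref{thm:threshold} shows that every clock satisfies
\begin{align*}
 \text{$\rfn^f$ collapses}\quad&\Leftrightarrow\quad\pa\vdash\dom_n(f)\text{ for some $n$},\\
 \text{(\ref{eq:equicon}) holds}\quad&\Leftrightarrow\quad\pa+\con(\pa)\vdash\forall_n\neg\pr_\pa(\dom_{\dot n}(f)).
\end{align*}
For example, the clock $F_{\theta(h(x),x)}(x)$ leads to collapse if $h$ has a provable constant bound, while it satisfies (\ref{eq:equicon}) if $h$ is provably unbounded, however slowly it grows.

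Secondly, we make (\ref{eq:equicon}) feasible. Let $\con(\ths)\rs x$ say that $\ths$ has no proof of a contradiction with at most $x$ symbols. Theorem \ref{thm:finite} states
\begin{equation}\label{eq:finite}
 \isigma_1\vdash\forall_x(\feps(x)\dn\to\con(\pa+\drfn)\rs x).
\end{equation}
Hence $\pa$ has polynomial proofs of $\con(\pa+\drfn)\rs n$, and Freund's theorem holds over elementary arithmetic $\ea$. The closest earlier result is due to Freund and Pakhomov \cite{FP}. They obtain (\ref{eq:finite}) and the polynomial bound when reflection is restricted to $\Pi_2$-formulas and $\feps(x)\dn$ only releases $\isigma_x$. They conjecture that their results extend to $\isigma_{x+s}$ for $s\leq1$. We prove this, for reflection formulas of any complexity.

Thirdly, we give explicit axioms for the $\Pi_2$- and $\Pi_1$-consequences of slow reflection (Theorems \ref{thm:pi2} and \ref{thm:pi1}). It turns out that $\con(\pa)$ is far from being the best upper bound. With $\con^{[t]}:\equiv\forall_x(\feps(x)\dn\to\con(\isigma_{x+t}))$, Theorem \ref{thm:shift} states
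\begin{equation*}
 \text{$\pa+\drfn$ is interpretable in $\pa+\con^{[t]}$}\quad\Leftrightarrow\quad t\geq3.
\end{equation*}

Finally, we ask how often $\con^f$ must be iterated in order to reach $\con(\pa)$. Freund \cite{F-slow} and, independently, Henk and Pakhomov \cite{HP} found the answers $\varepsilon_0$ for the $\diamond$-variant and $\omega$ for the $\dagger$-variant. The latter authors also have an example with answer $2$. We show that the clock $F_{\omega_x+\gamma}(x)$ needs precisely $\omega^\gamma$ iterations, for $1\leq\gamma<\varepsilon_0$ (Theorem \ref{thm:natural}). With less natural clocks, every ordinal $1\leq\alpha\leq\varepsilon_0$ occurs (Theorem \ref{thm:all}).

All of this rests on one bound for existential witnesses, Theorem \ref{thm:bound}. Its combinatorial core is a pigeonhole construction of Paris \cite{Paris} and Sommer \cite{Sommer}, which also underlies the $n$-inductive pairs of \cite{F-slow}. Instead of building an initial segment of a model, we evaluate a finite proof along a finite set, in the spirit of Kripke's fulfilment and of \cite{Rat,AS}. For fixed $n$ and $k$, the ordinal $\theta(n,k)$ is the one suggested by Schmerl's formula \cite{Schmerl,Bek}. What we need is a bound that is uniform in $n$, $k$ and the given proof.

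\section{Bounding the Witnesses of Reflection}

A theory in brackets after the number of a statement indicates where that statement is proved. An inequality $s\leq t$ or $s<t$ between partial expressions means: if $t$ is defined, then $s$ is defined and the inequality holds. We write $F_\alpha\dn$ for the totality of $F_\alpha$, and we usually omit the dots and bars that indicate numerals. We make free use of formalized $\Sigma_1$-completeness. In particular, the $\Pi_1$-theorems of a consistent extension of $\isigma_1$ are true. Also, true instances of a fixed primitive recursive relation have proofs that are primitive recursive in the parameters.

The fundamental sequences are those of \cite{F-slow}. For ordinals in Cantor normal form they are given by $\{\delta+\omega^{\gamma+1}\}(x)=\delta+\omega^\gamma\cdot(x+1)$ and $\{\delta+\omega^\lambda\}(x)=\delta+\omega^{\{\lambda\}(x)}$, with $\{\alpha+1\}(x)=\alpha$. We write $\alpha\searrow_x\beta$ if $\beta$ is reached from $\alpha$ by zero or more steps $\gamma\mapsto\{\gamma\}(x)$. For $\alpha>0$, let $P_x(\alpha)+1$ be the first successor ordinal in this descent. We say that $\delta$ meshes with $\alpha$ if no exponent in the normal form of $\alpha$ exceeds an exponent in that of $\delta$. The following facts go back to \cite[Section 2]{KS} and are provable in $\isigma_1$ (see \cite[Section 2]{FRW}, \cite[Section 5]{Sommer} and \cite[Section 4]{F-uniform}).
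\begin{enumerate}[label=(O\arabic*)]
\item We have $\alpha\searrow_x0$. From $\alpha\searrow_x\beta$ we get $\omega^\alpha\searrow_x\omega^\beta$ and $\alpha\searrow_y\beta$ for $y\geq x$. We also get $\delta+\alpha\searrow_x\delta+\beta$ if $\delta$ meshes with $\alpha$, and $\alpha\searrow_{x+1}\beta+1$ if $\beta<\alpha$.
\item If $\beta<\alpha$ then $\alpha\searrow_c\beta+1$ for some $c$. This entails $\beta\leq P_x(\alpha)$ for all $x\geq c$.
\item We have $x<F_\alpha(x)<F_\alpha(x+1)$, and $\alpha\searrow_x\beta$ implies $F_\beta(x)\leq F_\alpha(x)$. For $\alpha>0$ we have $F_\alpha(x)\simeq F_{P_x(\alpha)}^{x+1}(x)$.
\end{enumerate}
By the \emph{scale} we mean the sequence
\begin{equation*}
 \omega_1<\dots<\omega_k<\theta(0,k)<\theta(1,k)<\dots<\theta(k,k)<\omega_{k+1}<\dots\qquad(k\geq1).
\end{equation*}
Any two members $\delta<\eta$ satisfy $\eta\searrow_1\delta$. This follows from (O1), together with $\omega^{\omega_j+1}\searrow_1\omega_{j+1}\cdot2\searrow_1\omega_{j+1}+1$ and $\{\omega_{k+1}\}(1)=\theta(k,k)$. Hence we have $\eta\searrow_2\delta+1$, so that
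\begin{equation}\label{eq:scale}
 F_\delta(F_\omega(x))\leq F_\delta(F_\delta(x))<F_\eta(x)\qquad\text{for $\delta<\eta$ on the scale and $x\geq2$}.
\end{equation}
For any fixed primitive recursive function $h$, it follows that $F_\delta(h(x))<F_\eta(x)$ holds for all $x$ above a constant that depends only on $h$, provably in $\isigma_1$.

We use the Hardy version of exact largeness. Let $X$ range over non-empty finite sets of positive integers. The \emph{$0$-sets} are the singletons. For $\alpha>0$ and $x=\min X$, we call $X$ an \emph{$\alpha$-set} if $X\setminus\{x\}$ is a $P_x(\alpha)$-set. Points $\min X=z_0<\dots<z_r=\max X$ of $X$ split this set into $r$ \emph{blocks} $X\cap[z_i,z_{i+1}]$.

\begin{lemma}[$\isigma_1$]\label{lem:split}
Let $\alpha>0$ and $x=\min X$. Then $X$ is an $\omega^\alpha$-set if and only if it splits into $x+1$ blocks that are $\omega^{P_x(\alpha)}$-sets.
\end{lemma}
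\begin{proof}
If $\delta>0$ meshes with $\eta>0$ then $P_y(\delta+\eta)=\delta+P_y(\eta)$. So the $(\delta+\eta)$-sets are those that split into an $\eta$-set followed by a $\delta$-set. The descent from $\omega^\alpha$ with argument $x$ only meets limit ordinals before it reaches $\omega^{P_x(\alpha)}\cdot(x+1)$. Hence $X$ is an $\omega^\alpha$-set precisely if it is an $\omega^{P_x(\alpha)}\cdot(x+1)$-set.
\end{proof}

Fix a standard number $m\geq1$, to be specified below. Call $X$ \emph{sparse} if $F_m(x)\leq x'$ holds for all $x<x'$ in $X$.

\begin{lemma}[$\isigma_1$]\label{lem:sparse}
If $x\geq1$ and $F_{m+\alpha}(x+m)=y$, then there is a sparse $\omega^\alpha$-set with minimum $x$ and maximum at most $y-m$.
\end{lemma}
\begin{proof}
We use induction on $y$. For $\alpha=0$ take $\{x,F_m(x)\}$. For $\alpha>0$ put $\beta=P_x(\alpha)$. We have $m+\alpha\searrow_{x+m}m+\beta+1$. This is immediate if $\alpha$ is finite or $\beta$ is infinite. In the remaining case it follows from $\alpha\searrow_x\omega$ and $\beta=x$. Thus the values $y_i=F^i_{m+\beta}(x+m)$ for $i\leq x+1$ are defined and smaller than $y$.

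Put $z_0=x$. Given $z_i\leq y_i-m$ with $i\leq x$, we have $F_{m+\beta}(z_i+m)\leq y_{i+1}$. The induction hypothesis yields a sparse $\omega^\beta$-set with minimum $z_i$ and some maximum $z_{i+1}\leq y_{i+1}-m$. By Lemma \ref{lem:split} the union of these $x+1$ sets is as required.
\end{proof}

Next, we approximate truth along a finite set. A formula has \emph{rank} $i$ if it consists of $i$ unbounded quantifiers followed by a $\Delta_0$-formula. Negation is defined by de Morgan's laws, so that it preserves the rank. Let $d=\langle d_1,\dots,d_n\rangle$. A sentence of rank at most $n$ is \emph{$d$-true} if it becomes true when, for each $i$, its $i$-th unbounded quantifier from the inside is bounded by $d_i$. This relation is primitive recursive, uniformly in $n$. Exactly one of $\varphi$ and $\neg\varphi$ is $d$-true.

\begin{definition}[cf.\ the $n$-inductive pairs of \cite{F-slow}]
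The pair $(X,d)$ is \emph{$n$-good} if $d$ has length $n$, all its entries are at least $\max X$, and the following holds for all $x<x'$ in $X$: any $d$-true sentence $\exists_y\varphi(y)$ of rank at most $n$ with code below $x$ has a $d$-true instance $\varphi(y)$ with $y\leq x'$.
\end{definition}

Each pair $(X,\langle\rangle)$ is $0$-good, and goodness passes to subsets of $X$. One more quantifier costs one exponential:

\begin{lemma}[$\isigma_1$]\label{lem:extend}
Let $(X,d)$ be $n$-good, where $X$ is an $\omega^\alpha$-set. Then there is an $\alpha$-set $Y\subseteq X$ with $\min Y=\min X$ such that $(Y,d*\langle\max Y\rangle)$ is $(n+1)$-good.
\end{lemma}
\begin{proof}
If $e$ codes a sentence $\exists_y\varphi(y)$ of rank $n+1$, let $w(e)$ be the least $y\leq\max X$ for which $\varphi(y)$ is $d$-true, provided that there is one. We construct $\omega^{\alpha_i}$-sets $X_i$ with minima $y_i$, starting with $X_0=X$ and $\alpha_0=\alpha$.

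If $\alpha_i>0$, put $\alpha_{i+1}=P_{y_i}(\alpha_i)$ and split $X_i$ into $y_i+1$ blocks that are $\omega^{\alpha_{i+1}}$-sets. Since codes are positive, there are fewer than $y_i$ values $w(e)$ with $e<y_i$. So we can choose a block $X_{i+1}$, other than the first one, such that none of these values lies in $(\min X_{i+1},\max X_{i+1}]$. As the $y_i$ increase, we reach a stage $r$ with $\alpha_r=0$. Then $Y=\{y_0,\dots,y_r\}$ is an $\alpha$-set.

For $i<r$ and $e<y_i$, the inequality $w(e)\leq\max Y$ implies $w(e)\leq y_{i+1}$. This is the required condition for rank $n+1$. For lower ranks it is inherited from $X$.
\end{proof}

For $1\leq n\leq k$, let $\thu(n,k)$ be the extension of $\isigma_n$ by the axioms
\begin{equation*}
 \forall_x(\pr_{\isigma_k}(\exists_y\chi(\dot x,y))\to\exists_y\chi(x,y))\qquad\text{for $\chi(x,y)$ of rank at most $n$}.
\end{equation*}
Over $\isigma_1$ the premise can be written as $\exists_u\pi_\chi(u,x)$, where $\pi_\chi$ is $\Delta_0$ and $u$ bounds the proof in question. We work in a one-sided sequent calculus with cut and with rules for bounded quantifiers. Its initial sequents are the logical axioms for atomic formulas and the substitution instances of the axioms of equality and Robinson arithmetic, written as $\Delta_0$-formulas. We add the rules
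\begin{equation*}
 \text{(Ind)}\ \frac{\Gamma,\varphi(0)\qquad\Gamma,\neg\varphi(v),\varphi(v+1)}{\Gamma,\varphi(t)}\qquad\quad
 \text{(Rfn)}\ \frac{\Gamma,\neg\chi(t,v)}{\Gamma,\neg\pi_\chi(s,t)}
\end{equation*}
for $\varphi$ and $\chi$ of rank at most $n$, where $v$ is not free in the conclusion. As $\Gamma$ is arbitrary, these rules derive the axioms of $\thu(n,k)$.

Let $p$ be a $\thu(n,k)$-proof of a sentence $\exists_y\psi(y)$, with $\psi$ of rank at most $n$. If we admit $\neg\psi(t)$ as an initial sequent for every term $t$, then $p$ yields a derivation of the empty sequent. The formulas of rank at most $n$ are closed under subformulas, negation and substitution. They include all formulas displayed in initial sequents and in the two new rules. Thus free-cut elimination \cite[Section 2.4]{Buss} produces a derivation $\mathcal D$ of the empty sequent in which all formulas have rank at most $n$. For a proof $p$ in $\isigma_n$ the same holds without (Rfn).

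The construction of $\mathcal D$ is primitive recursive. We can therefore choose $m$ such that $\isigma_1$ proves the following for all $x\geq1$:
\begin{enumerate}[label=(M\arabic*)]
\item If $p,k\leq x$ then the code of $\mathcal D$ satisfies $3\mathcal D+3\leq F_m(x)$.
\item Suppose that numerals for numbers $\leq x$ are substituted into a term or formula with code $\leq x$. Then the value of the resulting term, or the codes of the resulting sentence and its negation, lie below $F_m(x)$.
\end{enumerate}
The next result is the core of the argument. In case (c), a reflection rule is validated by applying case (b) to a single block.

\begin{proposition}[$\isigma_1$]\label{prop:sound}
Let $n\leq k$ and $k\geq1$. Let $p$ be a proof of a sentence $\exists_y\psi(y)$, with $\psi$ of rank at most $n$. Let $(X,d)$ be $n$-good, where $X$ is sparse and $F_m(\max\{p,k\})\leq\min X$. Assume one of the following:
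\begin{enumerate}[label=(\alph*)]
\item $p$ is an $\isigma_k$-proof, $n=k$, and $X$ is an $\omega$-set;
\item $p$ is an $\isigma_k$-proof and $X$ is an $\omega_{k-n+1}$-set;
\item $p$ is a $\thu(n,k)$-proof, $n\geq1$, and $X$ is an $\omega^{\omega_{k-n}+1}$-set.
\end{enumerate}
Then $\psi(y)$ is $d$-true for some $y\leq\max X$.
\end{proposition}
\begin{proof}
(a) Suppose that there is no such $y$. Put $x=\min X$, and let $z_0<\dots<z_{x+1}$ be the endpoints of the blocks from Lemma \ref{lem:split}. We follow a branch of $\mathcal D$ upwards from the root. At stage $j$ we have an assignment of values $\leq z_{3j}$ to the variables of $\mathcal D$, under which all formulas of the current sequent are $d$-false. At the root we assign $0$ to all variables. By (M1) the point $z_{3j+3}$ exists at every stage. By (M2) and sparseness, the current values of the terms in $\mathcal D$ lie below $z_{3j+1}$. So do the codes of the current instances of its formulas and of their negations.

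The current sequent cannot be initial. For $\neg\psi(t)$ this holds by our supposition, and any other initial sequent contains a true $\Delta_0$-formula. We now show how to pass to a premise.
\begin{itemize}
\item For a structural rule, a propositional rule, a cut, or the introduction of a bounded existential quantifier, some premise is $d$-false under the same assignment.
\item The same is true if $\exists_y\varphi(y)$ is inferred from $\varphi(t)$, since the value of $t$ lies below all entries of $d$.
\item If $\forall_{y\leq t}\varphi(y)$ is introduced, assign a counterexample to the eigenvariable. It lies below $z_{3j+1}$.
\item If $\forall_y\varphi(y)$ is introduced, then the current instance of $\exists_y\neg\varphi(y)$ is $d$-true and has code below $z_{3j+1}$. By goodness it has a witness $\leq z_{3j+2}$, which we assign to the eigenvariable.
\item For (Ind), take the left premise if $\varphi(0)$ is $d$-false. Otherwise there is an $i$ below the value of $t$ such that $\varphi(i)$ is $d$-true and $\varphi(i+1)$ is $d$-false. Assign $i$ to $v$ and take the right premise.
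\end{itemize}
The construction is primitive recursive and never stops. This is impossible, as $\mathcal D$ is finite.

(b) Applying Lemma \ref{lem:extend} a total of $k-n$ times, we get a $k$-good pair $(Y,d')$. Here $Y\subseteq X$ is an $\omega$-set with the same minimum, and $d'$ extends $d$. Now use (a). For instances of $\psi$, the notions of $d'$-truth and $d$-truth coincide.

(c) Argue as in (a). The blocks are now $\omega_{k-n+1}$-sets, and we must also treat (Rfn). If the conclusion of this rule is $d$-false, then $\pi_\chi(s,t)$ is true. Writing $i$ for the value of $t$, we obtain an $\isigma_k$-proof $q<z_{3j+1}$ of $\exists_y\chi(i,y)$. By sparseness we have $F_m(\max\{q,k\})\leq z_{3j+2}$. So (b) applies to $q$ and the block $X\cap[z_{3j+2},z_{3j+3}]$. It yields a number $y\leq z_{3j+3}$ for which $\chi(i,y)$ is $d$-true. Assign $y$ to $v$ and pass to the premise.
\end{proof}

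From now on, $g$ denotes the primitive recursive function $g(a)=F_m(a)+m$.

\begin{theorem}[$\isigma_1$]\label{thm:bound}
Let $1\leq n\leq k\leq a$, and let $(\ths,\delta)$ be one of the pairs $(\isigma_k,\omega_k)$ and $(\thu(n,k),\theta(n,k))$. Assume that a sentence $\exists_y\psi(y)$ with $\psi\in\Delta_0$ has an $\ths$-proof with code at most $a$. If $F_\delta(g(a))=b$, then $\psi(y)$ is true for some $y\leq b$.
\end{theorem}
\begin{proof}
Since $m+\delta=\delta$, Lemma \ref{lem:sparse} gives a sparse $\omega^\delta$-set with minimum $F_m(a)$ and maximum below $b$. For $\isigma_k$ apply Proposition \ref{prop:sound}(b) to the corresponding $0$-good pair. For $\thu(n,k)$ note that $\omega^\delta=\omega_n(\omega^{\omega_{k-n}+1})$. After $n$ applications of Lemma \ref{lem:extend} we can use Proposition \ref{prop:sound}(c).
\end{proof}

The case of $\isigma_k$ is a quantitative form of a known result \cite{Paris,F-uniform}. We will also apply the theorem to disjunctions of sentences that are $\Sigma_1$ in $\isigma_1$. These are tacitly written as $\exists_y\psi(y)$, with $y$ a common bound for the existential quantifiers.

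\section{The Threshold for Slow Reflection}

Theorem \ref{thm:bound} bears on slow reflection for a simple reason: as long as $f(k)$ is undefined, the schema $\rfn^f$ only asks for reflection over $\isigma_k$. Proofs are taken to be strings over a finite alphabet.

\begin{proposition}\label{prop:main}
For each clock $f$ there is a number $c\geq2$ such that $\isigma_1$ proves the following. Let $c\leq n\leq k\leq a$ and $F_{\theta(n,k)}(a)=b$. Assume that $\pa+\rfn^f$ proves a sentence $\forall_u\exists_y\psi(u,y)$ with at most $n$ symbols in the proof, where $\psi$ is $\Delta_0$ and either quantifier may be absent. Then we have
\begin{equation*}
 f(k)<b\qquad\text{or}\qquad\forall_{u\leq a}\exists_{y<b}\,\psi(u,y).
\end{equation*}
\end{proposition}
\begin{proof}
Each formula to which the given proof applies induction or reflection has fewer than $n$ quantifiers. So it is equivalent to a formula of rank at most $n-1$. Several free variables can be coded into one without raising the rank. Hence $\thu(n-1,k)$ proves induction and uniform reflection over $\isigma_k$ for all these formulas.

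Under the assumption $f(k)\up$, any $x$ with $f(x)\dn$ satisfies $x+1\leq k$, so that $\pr^f(\varphi)$ implies $\pr_{\isigma_k}(\varphi)$. Thus $\thu(n-1,k)+f(k)\up$ proves all axioms used in the given proof. For each $u\leq a$ we get
\begin{equation*}
 \thu(n-1,k)\vdash f(k)\dn\lor\exists_y\psi(u,y).
\end{equation*}
These transformations are primitive recursive. So the resulting proof has code at most $h(a)$, for a primitive recursive function $h$ with $h(a)\geq a$ that depends only on $f$. If $c$ is large enough then (\ref{eq:scale}) gives $F_{\theta(n-1,k)}(g(h(a)))<b$. Now apply Theorem \ref{thm:bound}.
\end{proof}

For the matching lower bound we use Gentzen's construction \cite{Gentzen}, in the form given in \cite[Section 4]{Sommer} (see also \cite[Section 1]{F-slow}). Let $\ti_{\Pi_j}(\beta)$ be the formula expressing transfinite $\Pi_j$-induction below $\beta$. The following facts are provable in $\isigma_1$, for $j,k\geq1$.
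\begin{enumerate}[label=(G\arabic*)]
\item $\pa$ proves $\forall_\alpha(\ti_{\Pi_{j+1}}(\alpha)\to\ti_{\Pi_j}(\omega^\alpha))$ and $\forall_\alpha(\ti_{\Pi_2}(\alpha)\to\forall_{\beta<\alpha}F_\beta\dn)$.
\item If $j\leq k+1$ and $\beta<\omega_{k+2-j}$, then $\isigma_k$ proves $\ti_{\Pi_j}(\beta)$.
\item $\isigma_k$ proves $F_\beta\dn$ for each $\beta<\omega_k$, and hence $F_{\omega_k}(y)\dn$ for each number $y$.
\end{enumerate}

\begin{lemma}[$\isigma_1$]\label{lem:total}
Let $f$ be a fixed clock. For each $n$ the theory $\pa+\rfn^f$ proves
\begin{equation*}
 \forall_{k\geq\max\{n,1\}}(f(k-1)\dn\to F_{\theta(n,k)}\dn).
\end{equation*}
\end{lemma}
\begin{proof}
The case $k=n$ is covered by (G3). Argue in $\pa+\rfn^f$ with $k>n$ and $f(k-1)\dn$. By (G2) the theory $\isigma_k$ proves $\ti_{\Pi_{n+2}}(\beta)$ for each $\beta<\omega_{k-n}$. By slow reflection all these statements hold. This gives $\ti_{\Pi_{n+2}}(\omega_{k-n})$, and then $\ti_{\Pi_{n+2}}(\omega_{k-n}+2)$. Using (G1) we pass to $\ti_{\Pi_2}(\omega_n(\omega_{k-n}+2))$ in $n$ steps, and conclude $F_{\theta(n,k)}\dn$.
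\end{proof}

The two bounds combine into the characterization announced in the introduction:

\begin{theorem}\label{thm:threshold}
For any clock $f$ the following are equivalent, provably in $\isigma_1$:
\begin{enumerate}[label=(\roman*)]
\item $\pa+\rfn^f$ proves the full uniform reflection schema over $\pa$,
\item $\pa+\rfn^f$ proves $\feps\dn$,
\item $\pa$ proves $\dom_n(f)$ for some $n$.
\end{enumerate}
Furthermore, we have $\pa\vdash\con(\pa)\to\con(\pa+\rfn^f)$ if and only if the theory $\pa+\con(\pa)$ proves that (iii) fails.
\end{theorem}
\begin{proof}
By (G3), statement (i) implies (ii). Assume that (ii) is witnessed by a proof with at most $n$ symbols, where $n\geq c$. Argue in $\pa$, with $x\geq n$ and $F_{\theta(n,x)}(x)=b$. Proposition \ref{prop:main} with $k=a=x$ gives $f(x)<b$ or $\feps(x)<b$. The second alternative contradicts (\ref{eq:scale}). This proves $\dom_n(f)$.

Now assume (iii). By (G3) we have $\pa\vdash F_{\theta(n,n)}(n)\dn$ and hence $\pa\vdash f(n)\dn$. Lemma \ref{lem:total} and $\dom_n(f)$ show that $\pa+\rfn^f$ proves $\forall_{k>n}(f(k-1)\dn\to f(k)\dn)$. By induction it proves that $f$ is total. Then $\pr^f$ coincides with $\pr_\pa$, which gives (i). All these constructions of proofs are available in $\isigma_1$.

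For the last claim, put $\ths=\pa+\con(\pa)$ and let $\sigma$ be the $\Sigma_1$-sentence expressing (iii). An inconsistent theory satisfies (ii). So $\isigma_1$ proves $\neg\sigma\to\con(\pa+\rfn^f)$, which yields one direction. Conversely, assume $\ths\vdash\con(\pa+\rfn^f)$. In $\ths+\sigma$ we know that $\pa+\rfn^f$ proves $\con(\pa)$, by (i). We also know that it proves $\sigma$, by $\Sigma_1$-completeness. Hence $\ths+\sigma$ proves its own consistency, and G\"odel's second theorem gives $\ths\vdash\neg\sigma$.
\end{proof}

In particular we obtain a phase transition:

\begin{corollary}
Let $h$ be primitive recursive with $\isigma_1\vdash\forall_x\,h(x)\leq x$, and put $f(x)=F_{\theta(h(x),x)}(x)$. If $\pa\vdash\forall_x\,h(x)\leq n$ for some $n$, then $\rfn^f$ collapses and (\ref{eq:equicon}) fails. If $\pa$ proves that $h$ is unbounded, then (\ref{eq:equicon}) holds.
\end{corollary}
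\begin{proof}
By (\ref{eq:scale}) the function $f$ is a clock, and in the first case $\pa$ proves $\dom_{n+2}(f)$. In the second case argue in $\pa+\con(\pa)$. Given $n$, choose $x\geq2$ with $h(x)>n$. By (G3) and (\ref{eq:scale}), the theory $\pa$ proves that $f(x)$ is defined and exceeds $F_{\theta(n,x)}(x)$. So it refutes $\dom_n(f)$. Being consistent, it does not prove this sentence.
\end{proof}

We now specialize to $f=\feps$, for the rest of this section and the next.

\begin{theorem}\label{thm:finite}
We have
\begin{equation*}
 \isigma_1\vdash\forall_x(\feps(x)\dn\to\con(\pa+\drfn)\rs x).
\end{equation*}
The sentences $\con(\pa+\drfn)\rs n$ have $\pa$-proofs of size polynomial in $n$, and
\begin{equation*}
 \ea\vdash\con(\pa)\to\con(\pa+\drfn).
\end{equation*}
\end{theorem}
\begin{proof}
As $\feps(c)\dn$ is provable, we may assume $x\geq c$. If $\feps(x)$ is defined then so is $b=F_{\theta(x,x)}(x)$, and we have $b<\feps(x)$. A proof of $0=1$ with at most $x$ symbols would contradict Proposition \ref{prop:main} with $n=k=a=x$.

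Freund and Pakhomov \cite{FP} show that $\feps(n)\dn$ has $\pa$-proofs of size polynomial in $n$. This gives the second claim. For the third, argue in $\ea$ and suppose that $\con(\pa+\drfn)\rs n$ fails. Then $\pa$ refutes this sentence, by $\Sigma_1$-completeness. It also proves the sentence, by the first claim and Gentzen's elementary construction of a proof of $\feps(n)\dn$.
\end{proof}

The only property of the clock that we have used is $F_{\theta(x,x)}(x)\leq f(x)$. So the theorem also holds for the reflection principles associated with the clocks $\feps(x+1-s)$, where $s\leq1$. These are the index shifts in the conjecture from \cite{FP}.

Consistency can be strengthened by exactly one level of soundness:

\begin{corollary}
Over $\isigma_1$, uniform $\Sigma_1$-reflection for $\pa$ implies uniform $\Sigma_1$-reflection for $\pa+\drfn$. The corresponding implication for $\Sigma_2$-reflection is unprovable in $\pa$.
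\end{corollary}
\begin{proof}
Uniform $\Sigma_1$-reflection for $\pa$ gives $\feps\dn$. To see that a $\Sigma_1$-theorem of $\pa+\drfn$ is true, apply Proposition \ref{prop:main} with $n=k=a$ sufficiently large.

Let $\ths$ be $\pa$ plus uniform $\Sigma_2$-reflection for $\pa$. It proves the $\Pi_2$-sentence $\feps\dn$. If it proved $\Sigma_2$-reflection for $\pa+\drfn$, it would prove $\con(\pa+\drfn+\feps\dn)$ and hence $\con(\ths)$.
\end{proof}

\section{Reducing Slow Reflection to Slow Consistency}

The computational content of slow $\Sigma_1$-reflection was analysed in \cite{F-length}. For the full schema we have the following description.

\begin{theorem}\label{thm:pi2}
The $\Pi_2$-theorems of $\pa+\drfn$ are axiomatized over $\pa$ by the sentences $\forall_{k\geq n}(\feps(k-1)\dn\to F_{\theta(n,k)}\dn)$ for $n\geq1$.
\end{theorem}
\begin{proof}
These sentences are $\Pi_2$, and they are theorems by Lemma \ref{lem:total}. Conversely, let $\forall_u\exists_y\psi(u,y)$ have a proof with at most $n$ symbols, where $n\geq c$. Argue in $\pa$ from the $n$-th sentence, and fix $u$. If $\feps$ is total, put $k=\max\{n,u\}$. Otherwise let $k$ be least with $\feps(k)\up$, and note that $k>n$. In both cases $b=F_{\theta(n,k)}(a)$ is defined for $a=\max\{k,u\}$, and $\feps(k)<b$ fails. Proposition \ref{prop:main} yields $\exists_y\psi(u,y)$.
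\end{proof}

The $\Pi_1$-theorems are more delicate. Slow reflection can foresee that the computation of $\feps(k)$ will terminate, once only an application of $F_{\theta(n,k)}$ remains to be done. The following function marks that moment.

\begin{definition}
Let $k\geq2$, and let $\eta$ be on the scale with $\omega_k\leq\eta<\omega_{k+1}$. Start with $\beta_0=\omega_{k+1}$ and $x_0=k$. As long as $\beta_i\neq\eta$, put
\begin{equation*}
 \beta_{i+1}=P_{x_i}(\beta_i),\qquad x_{i+1}\simeq F^{x_i}_{\beta_{i+1}}(x_i).
\end{equation*}
If $\beta_i=\eta$ is reached and $x_i$ is defined, set $L_\eta(k)=x_i$.
\end{definition}

Since the $x_i$ increase, the relation $L_\eta(k)=y$ is primitive recursive.

\begin{lemma}[$\isigma_1$]\label{lem:last}
We have $k\leq\feps(k-1)<L_\eta(k)$ and $\feps(k)\simeq F_\eta(L_\eta(k))$.
\end{lemma}
\begin{proof}
We show that $\feps(k)\simeq F_{\beta_i}(x_i)$ and $\beta_i\searrow_{x_i-1}\eta$ hold whenever $x_i$ is defined. Both are true for $i=0$, and the first is preserved by (O3). Concerning the second, $\beta_i\neq\eta$ gives $\beta_i\searrow_{x_i}\eta+1$ by (O1). The first successor in this descent is $\beta_{i+1}+1$. Hence $\beta_{i+1}\searrow_{x_i}\eta$, and we have $x_i\leq x_{i+1}-1$.

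If $\feps(k)$ is defined, then by (O3) each step can be carried out, with $x_i<\feps(k)$. So the process stops, which proves the equation. Finally, $\beta_1\searrow_k\eta\searrow_k\omega_k$ yields $\feps(k-1)<F_{\omega_k}(k)\leq x_1\leq L_\eta(k)$.
\end{proof}

The $\Pi_1$-content of slow reflection now takes the form of slow consistency statements:

\begin{theorem}\label{thm:pi1}
The $\Pi_1$-theorems of $\pa+\drfn$ are axiomatized over $\pa$ by the sentences
\begin{equation*}
 A_n:\equiv\forall_{k\geq n}(L_{\theta(n,k)}(k)\dn\to\con(\isigma_1+F_{\theta(n,k+1)}\dn))\qquad\text{for $n\geq2$}.
\end{equation*}
\end{theorem}
\begin{proof}
Abbreviate $L_{\theta(n,k)}(k)$ by $L(k)$. To prove $A_n$ in $\pa+\drfn$, assume $L(k)\dn$. Lemma \ref{lem:last} gives $\feps(k-1)\dn$, and Lemma \ref{lem:total} gives $F_{\theta(n,k)}\dn$. Using both lemmas again we obtain $\feps(k)\dn$ and then $F_{\theta(n,k+1)}\dn$. The consistency statement follows, since $\pa$ proves uniform reflection over $\isigma_1$.

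Conversely, let $\forall_u\psi(u)$ with $\psi\in\Delta_0$ have a proof with at most $n$ symbols in $\pa+\drfn$, where $n\geq c$. Argue in $\pa+A_n$ and fix $u$. Choose $a\geq\max\{u,L(n)\}$, and let $k>n$ be least such that $L(k)\leq a$ fails. Then $k-1<L(k-1)\leq a$. So we have $k\leq a$, and $\ths=\isigma_1+F_{\theta(n,k)}\dn$ is consistent by $A_n$.

The theory $\ths$ proves that $b=F_{\theta(n,k)}(a)$ exists. By $\Sigma_1$-completeness it proves that $L(k)\leq a$ fails. By Lemma \ref{lem:last} it thus refutes $\feps(k)<b$. Applying Proposition \ref{prop:main} inside $\ths$ we get $\ths\vdash\psi(u)$. As $\ths$ is consistent, $\psi(u)$ is true.
\end{proof}

We will deduce that $\con^{[3]}$ implies all these sentences. First we show that $\con^{[2]}$, which is $\con^\dagger(\pa)$, does not suffice. The diagonal formula in the proof is of the kind used by Parikh \cite{Parikh} and Pudl\'ak \cite{Pudlak}.

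\begin{proposition}\label{prop:two}
We have $\pa+\con^{[2]}\nvdash\con^\diamond(\pa+\con^\diamond(\pa))$.
\end{proposition}
\begin{proof}
For $k\geq2$ put $\ths_k=\isigma_k+\con(\isigma_{k+1})$ and $L(k)=L_{\omega_k}(k)$. Take a $\Pi_1$-formula $\rho$ with
\begin{equation*}
 \isigma_1\vdash\rho(k,y)\leftrightarrow\forall_z(F_\omega(y)=z\to\text{``no $\ths_k$-proof of $\rho(\dot k,\dot y)$ has code $\leq z$''}).
\end{equation*}
If $\rho(k,y)$ fails, then $\ths_k$ proves both this sentence and its negation. So $\isigma_1$ proves $\con(\ths_k)\to\rho(k,y)$. In particular all instances of $\rho$ are true.

Suppose that $\isigma_n+\con^{[2]}$ proves $\con^\diamond(\pa+\con^\diamond(\pa))$, with $n\geq1$. We claim that $\isigma_n$ proves
\begin{equation}\label{eq:rho}
 L(k)=y\land\neg\rho(k,y)\to\feps(k)\dn\lor\neg\con(\isigma_{k+1}).
\end{equation}
Indeed, assume $L(k)=y$, $\feps(k)\up$ and $\con(\isigma_{k+1})$. The last two assumptions give $\con^{[2]}$ and hence $\con^\diamond(\pa+\con^\diamond(\pa))$. As $\feps(k-1)$ is defined, the theory $\isigma_k+\con^\diamond(\pa)$ is consistent. By (G3) and Lemma \ref{lem:last} it proves $\feps(k)\dn$. So it contains $\ths_k$, and $\rho(k,y)$ follows.

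Next we show that, for a suitable constant $k_0\geq n+2$,
\begin{equation}\label{eq:rho2}
 \isigma_{n+2}\vdash\forall_{k\geq k_0}\forall_y(L(k)=y\land\con(\isigma_{k+1})\to\rho(k,y)).
\end{equation}
Assume the premise and $\neg\rho(k,y)$, and put $z=F_\omega(y)$. The premise of (\ref{eq:rho}) is then witnessed by a true primitive recursive relation between $k<y<z$. So its conclusion has an $\isigma_n$-proof with code at most $h(z)$, for a fixed primitive recursive $h$ with $h(z)\geq z$. In view of $\con(\isigma_{k+1})$, Theorem \ref{thm:bound} and (\ref{eq:scale}) give
\begin{equation*}
 \feps(k)\leq F_{\omega_n}(g(h(z)))<F_{\omega_{n+1}}(F_\omega(y))<F_{\omega_k}(y)=\feps(k),
\end{equation*}
if $k_0$ is large enough. All terms are defined, because $F_{\omega_n}$ is total. This contradiction proves (\ref{eq:rho2}).

For a standard number $k\geq k_0$ and $y=L(k)>k$, we can instantiate (\ref{eq:rho2}) to get an $\ths_k$-proof of $\rho(k,y)$. Its code is bounded by a primitive recursive function of $y$. For large $k$ it thus lies below $F_\omega(y)$, contrary to the truth of $\rho(k,y)$.
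\end{proof}

\begin{theorem}\label{thm:shift}
The theory $\pa+\drfn$ is interpretable in $\pa+\con^{[t]}$ if and only if $t\geq3$.
\end{theorem}
\begin{proof}
We use the Orey--H\'ajek characterization \cite[Chapter 6]{Lind}: for recursively enumerable extensions $\ths$ and $\ths'$ of $\pa$ in the language of arithmetic, $\ths$ is interpretable in $\ths'$ precisely if $\ths'$ proves all $\Pi_1$-theorems of $\ths$.

Slow reflection proves $\con^\diamond(\pa)$, and then $\con^\diamond(\pa+\con^\diamond(\pa))$. So Proposition \ref{prop:two} excludes $t\leq2$. For $t\geq3$ it suffices to derive each $A_n$ in $\pa+\con^{[3]}$. From $L_{\theta(n,k)}(k)\dn$ we get $\feps(k-1)\dn$ and hence $\con(\isigma_{k+2})$. By (G3) the theory $\isigma_{k+2}$ proves $F_{\theta(n,k+1)}\dn$.
\end{proof}

As $\isigma_{x+2}$ proves $\feps(x+1)\dn$, the sentence $\con^{[3]}$ follows from $\con^\dagger(\pa+\con^\dagger(\pa))$. Thus slow reflection is interpretable at the second of the $\omega$ stages by which the $\dagger$-variant approaches $\con(\pa)$.

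\section{The Lengths of Slow Consistency Hierarchies}

Fix a clock $f$. As in \cite{F-slow,HP}, the fixed point theorem gives $\Pi_1$-formulas for which $\isigma_1$ proves
\begin{align*}
 \con^f_\alpha&\leftrightarrow\forall_{\beta<\alpha}\con^f(\pa+\con^f_\beta),\\
 \con_\alpha(\isigma_k)&\leftrightarrow\forall_{\beta<\alpha}\con(\isigma_k+\con_\beta(\isigma_k)).
\end{align*}
By transfinite induction all their instances are true. The theories $\pa+\con^f_\alpha$ increase strictly, by the argument of \cite{FRW}: if $\isigma_n+\con^f_\alpha$ proved $\con^f_{\alpha+1}$, then it would prove its own consistency, since $f(n)\dn$ is provable. So there is at most one $\alpha\leq\varepsilon_0$ with $\pa\vdash\con^f_\alpha\leftrightarrow\con(\pa)$. We call it the \emph{length} of $f$.

Uniform $\Sigma_1$-reflection over $\isigma_k$ makes $\con_\delta(\isigma_k)$ progressive in $\delta$. By (G2) the following is thus provable in $\isigma_1$:
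\begin{equation}\label{eq:iterate}
 \pa\vdash\forall_{k\geq1}(\rfn_{\isigma_k}(\Sigma_1)\to\con_\delta(\isigma_k))\qquad\text{for each $\delta<\varepsilon_0$}.
\end{equation}
The idea of this section is that one step of provability in $\isigma_k$ accounts for exactly one application of $F_{\omega_k}$. To count applications we put
\begin{equation*}
 H^k_0(y)=y,\qquad H^k_\beta(y)\simeq H^k_{P_y(\beta)}(F_{\omega_k}(y))\quad\text{for $\beta>0$}.
\end{equation*}
For $y\geq1$ this is the maximum of the $\beta$-set $\{y,F_{\omega_k}(y),F^2_{\omega_k}(y),\dots\}$. By Lemma \ref{lem:split} and (O3), the functions $H^k_{\omega^\gamma}$ and $F_{\omega_k+\gamma}$ obey the same recursion for $\gamma<\omega_k$. By induction on the value, $\isigma_1$ proves
\begin{equation}\label{eq:hardy}
 H^k_{\omega^\gamma}(y)\simeq F_{\omega_k+\gamma}(y)\qquad\text{for $\gamma<\omega_k$ and $y\geq1$}.
\end{equation}
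The next two lemmas use L\"ob's theorem in the manner of Schmerl's reflexive induction \cite{Schmerl}. While proving the universal closure of such a lemma in the indicated theory, we may assume that it is provable in that theory.

\begin{lemma}[$\isigma_1$]\label{lem:enough}
Let $k\geq1$ and $\beta>0$. If we have $f(k-1)\dn$ and $\con^f_{\delta+\beta}$, then $\isigma_k+\con^f_\delta+H^k_\beta(y)\dn$ is consistent for every $y$.
\end{lemma}
\begin{proof}
Put $\beta'=P_y(\beta)$. By the assumptions, $\ths=\isigma_k+\con^f_{\delta+\beta'}$ is consistent. By (G3) it proves that $z=F_{\omega_k}(y)$ exists. If $\beta'=0$ we are done. Otherwise we apply the lemma inside $\ths$, which proves $f(k-1)\dn$ by $\Sigma_1$-completeness. There we obtain the consistency of $\isigma_k+\con^f_\delta+H^k_{\beta'}(z)\dn$. Since the true equation $F_{\omega_k}(y)=z$ is provable, $\ths$ shows that $\isigma_k+\con^f_\delta+H^k_\beta(y)\dn$ is consistent. This is a $\Pi_1$-theorem of a consistent theory, so it is true.
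\end{proof}

\begin{lemma}[$\isigma_2$]\label{lem:needed}
Let $k\geq2$, $\beta>0$ and $\delta\leq1+P_y(\beta)$. Assume that $\isigma_1$ proves $f(k)\dn\to H^k_\beta(y)\dn$. If we have $F_{\omega_k}(y)\up$ and $\con_\delta(\isigma_k)$, then $\con^f_\delta$ holds.
\end{lemma}
\begin{proof}
If $f(k)$ were defined, then $\isigma_1$ would prove $F_{\omega_k}(y)\dn$. This is impossible, as $\Sigma_1$-reflection over $\isigma_1$ is available in $\isigma_2$. Thus it suffices to show that $\isigma_k+\con^f_{\delta'}$ is consistent for each $\delta'<\delta$.

The theory $\ths=\isigma_k+\con_{\delta'}(\isigma_k)$ is consistent, which settles the case $\delta'=0$. Otherwise we have $\delta'=1+\delta''$ with $\delta''<\beta':=P_y(\beta)$. By (G3), $\ths$ proves that $z=F_{\omega_k}(y)$ exists. Since this value is in fact undefined, $\Sigma_1$-completeness gives
\begin{equation}\label{eq:big}
 \ths\vdash z>e\qquad\text{for every number $e$}.
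\end{equation}
We claim that $\ths+F_{\omega_k}(z)\up$ is consistent. If not, there is an $\isigma_k$-proof $p$ of
\begin{equation*}
 \neg\con_{\delta'}(\isigma_k)\lor F_{\omega_k}(F_{\omega_k}(y))\dn.
\end{equation*}
Put $e=g(\max\{p,k\})$. Then $\ths$ proves $F_{\omega_k}(e)\dn$. By Theorem \ref{thm:bound} it proves $F_{\omega_k}(z)\leq F_{\omega_k}(e)$ and hence $z\leq e$. Together with (\ref{eq:big}) this contradicts the consistency of $\ths$.

By (O2) and (\ref{eq:big}) the theory $\ths$ proves $\delta'\leq1+P_z(\beta')$. By $\Sigma_1$-completeness it also shows that $\isigma_1$ proves $f(k)\dn\to H^k_{\beta'}(z)\dn$. We can thus apply the lemma inside $\ths+F_{\omega_k}(z)\up$, with $\beta',\delta',z$ in place of $\beta,\delta,y$. So this consistent extension of $\isigma_k$ proves $\con^f_{\delta'}$.
\end{proof}

We can now interpolate between the lengths $\omega$ and $\varepsilon_0$ by natural clocks:

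\begin{theorem}\label{thm:natural}
For $1\leq\gamma<\varepsilon_0$ the function $f(x)=F_{\omega_x+\gamma}(x)$ is a clock of length $\omega^\gamma$.
\end{theorem}
\begin{proof}
By (O1) and (O2) there is a standard number $k_0\geq2$ such that $\gamma<\omega_x$ and $\omega_x\searrow_x\gamma$ hold provably for all $x\geq k_0$. Then $\omega_{x+1}+\gamma\searrow_x\omega_x\cdot2\searrow_x\omega_x+\gamma$. By (O3), and $\Sigma_1$-completeness for $x<k_0$, it follows that $f$ is a clock.

Argue in $\pa+\con^f_{\omega^\gamma}$. To get $\con(\pa)$ we prove
\begin{equation*}
 \forall_{\delta<\omega^\gamma}\con(\isigma_k+\con^f_\delta+f(k)\dn)
\end{equation*}
by induction on $k\geq k_0$. The base case holds because $f(k_0)\dn$ is true and provable. For the step from $k-1$ to $k$, put $\beta=P_k(\omega^\gamma)+1<\omega^\gamma$. By (\ref{eq:hardy}), $\isigma_1$ proves $f(k)\simeq H^k_\beta(k)$. Given $\delta<\omega^\gamma$ we have $\delta+\beta<\omega^\gamma$. So $\isigma_{k-1}+\con^f_{\delta+\beta}+f(k-1)\dn$ is consistent. By Lemma \ref{lem:enough} this theory proves $\con(\isigma_k+\con^f_\delta+f(k)\dn)$, which is therefore true.

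Conversely, argue in $\pa+\con(\pa)$, and assume for the moment that $\feps$ is not total. Given $\delta<\omega^\gamma$, choose $k\geq k_0$ with $F_{\omega_k}(k)\up$ and $\delta\leq P_k(\omega^\gamma)$. By (\ref{eq:iterate}) the $\Pi_1$-sentence $\con_\delta(\isigma_k)$ is provable in $\pa$, so it is true. Lemma \ref{lem:needed} with $\beta=\omega^\gamma$ and $y=k$ gives $\con^f_\delta$. As $\omega^\gamma$ is a limit we obtain $\con^f_{\omega^\gamma}$.

We remove the additional assumption by an argument of Kreisel and L\'evy \cite{KL}. Let $\sigma$ be $\con(\pa)\land\neg\con^f_{\omega^\gamma}$. We have shown $\pa+\sigma\vdash\feps\dn$. By Theorem \ref{thm:bound} the totality of $\feps$ gives uniform $\Sigma_1$-reflection, and hence $\Pi_2$-reflection, over $\pa$. Since $\sigma$ is $\Sigma_2$, the theory $\pa+\sigma$ proves its own consistency. Thus $\pa\vdash\neg\sigma$.
\end{proof}

To realize the remaining ordinals we use clocks that search for an inconsistency in $\pa$.

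\begin{theorem}\label{thm:all}
Every ordinal $\alpha$ with $1\leq\alpha\leq\varepsilon_0$ is the length of some clock.
\end{theorem}
\begin{proof}
The identity has length $1$, and $\feps$ has length $\varepsilon_0$ by \cite{F-slow,HP}. In the other cases write $\alpha=1+\beta$ with $0<\beta<\varepsilon_0$. Let $\ell(p)$ be the least $k$ for which $\feps(k)<p$ fails. Put $f(x)=\feps(x)$ if this value is defined and no $\pa$-proof of $0=1$ has code $\leq\feps(x)$. If $p$ is the least $\pa$-proof of $0=1$, put
\begin{equation*}
 f(x)\simeq H^{\ell(p)}_\beta(F_\omega(p))\qquad\text{for all $x\geq\ell(p)$}.
\end{equation*}
In that situation the first clause applies precisely to the arguments $x<\ell(p)$. So $f$ is a clock. By $\Sigma_1$-completeness, $\isigma_1$ shows that such a $p$ must satisfy $\ell(p)\geq2$. We now argue in $\pa$.

Suppose that $p$ exists, and put $k=\ell(p)$ and $y=F_\omega(p)$. The theory $\isigma_k+\con^f_1+H^k_\beta(y)\dn$ proves that $f$ is total and that $\pa$ is inconsistent. This contradicts its axiom $\con^f_1$. Since $f(k-1)$ is defined, Lemma \ref{lem:enough} shows that $\con^f_{1+\beta}$ fails.

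Conversely, assume $\con(\pa)$, so that $f$ agrees with $\feps$. Given $\delta<\alpha$ and $j\geq2$ with $\feps(j-1)\dn$, we must show that $\isigma_j+\con^f_\delta$ is consistent. By (O2) there is an $e$ such that $\isigma_1$ proves $\forall_{y\geq e}\,\delta\leq1+P_y(\beta)$. Let the $\Pi_1$-formula $\chi(p)$ say that $p\geq e$, that $p$ is the least $\pa$-proof of $0=1$, and that $\con_\delta(\isigma_{\ell(p)})$ holds. By Lemma \ref{lem:needed},
\begin{equation*}
 \isigma_2\vdash\chi(p)\land F_{\omega_{\ell(p)}}(F_\omega(p))\up\to\con^f_\delta.
\end{equation*}
So if $\isigma_j+\con^f_\delta$ is inconsistent, there is an $\isigma_j$-proof $q$ of
\begin{equation*}
 \forall_p(\neg\chi(p)\lor F_{\omega_{\ell(p)}}(F_\omega(p))\dn).
\end{equation*}
By Theorem \ref{thm:finite} and the formalized second incompleteness theorem, the theory $\pa+\drfn+\neg\con(\pa)$ is consistent. We finish the proof by deriving a contradiction in it.

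Let $p$ be the least $\pa$-proof of $0=1$, and put $k=\ell(p)$. Because $\con(\pa)$ holds on the outside, $p$ provably exceeds any given numeral. In particular it exceeds $q$, $e$ and $\feps(j-1)$, so that $k\geq j$. As $\feps(k-1)$ is defined, slow reflection and (\ref{eq:iterate}) give $\chi(p)$. Instantiating $q$ at $p$ yields an $\isigma_j$-proof with code at most $h(p)$, for a fixed primitive recursive $h$ with $h(p)\geq p$. By (G3) the function $F_{\omega_j}$ is total. So Theorem \ref{thm:bound} gives
\begin{equation*}
 F_{\omega_k}(F_\omega(p))\leq F_{\omega_j}(g(h(p))).
\end{equation*}
Since $k\geq j$ and $g(h(p))<F_\omega(p)$, this contradicts (O3).
\end{proof}

\end{document}
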